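\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand\an{^{\mathrm{an}}}
\newcommand\dv{^{\mathrm{div}}}
\newcommand\vol{\operatorname{vol}}
\newcommand\MA{\operatorname{MA}}
\newcommand\CPSH{\operatorname{CPSH}}
\newcommand\Div{\operatorname{div}}
\newcommand\ord{\operatorname{ord}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
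\newcommand\cY{\mathcal{Y}}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\title{Isometries of spaces of non-Archimedean norms on section rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,L)$ be a smooth polarised variety of dimension at least two over $\kappa((t))$, with $\kappa$ algebraically closed of characteristic zero. We prove that the space of graded norms on its section ring, seen only as a metric space, determines the valued field, the variety and the numerical class of $L$. More precisely, every $d_1$-isometry between two such spaces, or between their completions $\cE^1$, is induced by an isomorphism of schemes, up to a translation. The same holds for $d_p$-isometries of spaces of graded norms when $p$ is not an even integer. This is an infinite-dimensional counterpart of the rigidity of Bruhat--Tits buildings of higher rank. It fails for curves, as it does for trees.
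\end{abstract}

\tableofcontents

\section*{Introduction.}

\paragraph{Rigidity of the Goldman--Iwahori space.} The norms on a finite-dimensional vector space $W$ over a complete discretely valued field form a Euclidean building $\cN(W)$, first studied in \cite{GI}. When $\dim W=2$, it is the product of a tree and a line, and it retains only the cardinality of the residue field. When $\dim W\geq3$, it determines the valued field, and its isometries come from semilinear maps, up to duality and to isometries of the Euclidean factor. This is one of the main features of the theory of buildings \cite{Tits}, and the starting point of the rigidity theorems of Kleiner--Leeb \cite{KL} and Kramer--Weiss \cite{KW}.

\paragraph{The graded setting.} Let $(X,L)$ be a polarised variety with section ring $R$. The space $\cN(R)$ of bounded graded norms on $R$ carries pseudodistances $d_p$, which are limits of those of the buildings $\cN(H^0(X,mL))$ \cite{CM,BE}. We write $\cN(R)/\!\sim$ for the associated metric space. Over the fields considered here, its $d_1$-completion is the space $\cE^1$ of plurisubharmonic (psh) metrics of finite energy on the Berkovich analytification of $L$, see \cite{Reb21,Reb22} and \cite[Section 2.7]{Reb25}.

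Reboulet \cite{Reb25} constructs geodesic rays and infinite-dimensional flat cones in $\cN(R)$, and asks how far this space behaves like a building. Related flats appear in \cite{RWN,DM,Reb26}, and the analogy with Tits buildings is developed for test configurations in \cite{Cod}. We show that the rigidity of buildings holds in the graded setting.

Let $K=\kappa((t))$ and $K'=\kappa'((t))$, where $\kappa,\kappa'$ are algebraically closed of characteristic zero. Let $(X,L)$ and $(X',L')$ be smooth polarised varieties over $K$ and $K'$. We choose ample models, with curvature forms $\omega$ and $\omega'$, and identify metrics with functions.

\bigskip\noindent\textbf{Theorem A.} Assume that $\dim X\geq2$, and let
$$F:(\cE^1(X,\omega),d_1)\to(\cE^1(X',\omega'),d_1)$$
be a surjective isometry. Then there is a unique isomorphism of schemes $g:X'\to X$, lying over an isomorphism of valued fields $K\simeq K'$, such that
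$$F\phi=\phi\circ g\an+f_0\quad\text{for all }\phi.$$
Here $f_0$ is a model function with $\omega'+dd^cf_0=g^*\omega$, and $g^*L$ is numerically equivalent to $L'$. Conversely, every isomorphism $g$ with $g^*L\equiv L'$ arises in this way, from an isometry that is unique up to adding a constant.

\bigskip In particular, the isometry group of $\cE^1(X,\omega)$ is $\bbr\times\mathrm{Aut}(X,[L])$, where $\mathrm{Aut}(X,[L])$ is the group of automorphisms of the scheme $X$ fixing the numerical class of $L$. For $K=\mathbb C((t))$, the metric space thus remembers a degeneration to all orders in $t$, up to automorphisms of $K$. We assume neither regularity of $F$ nor any compatibility with the order, the constants or the ground fields. The result also applies to $d_p$-isometries of $\cN(R)/\!\sim$ for $p\notin2\bbz$, see Corollary \ref{coro:dp}.

The closest earlier results that we know of are Archimedean. Lempert \cite{Lem} and Darvas \cite{Dar} describe the \textit{differentiable} isometries of spaces of K\"ahler potentials for the Mabuchi metric. Their arguments are differential-geometric, and the ground field is given in advance. Here the field has to be reconstructed as well.

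Theorem A is obtained from two results. Call \textit{psh isomorphism} a homeomorphism $\Phi:X\an\to X'^{\mathrm{an}}$, with $\dim X=\dim X'$, together with a function $f_0$, such that
$$F\phi:=\phi\circ\Phi^{-1}+f_0$$
is a bijection between the sets of continuous psh functions, and such that $\Phi_*\MA(\phi)=\MA(F\phi)$ for these functions.

\bigskip\noindent\textbf{Theorem B.} In any positive dimension, every surjective isometry $\cE^1(X,\omega)\to\cE^1(X',\omega')$ is induced by a psh isomorphism.

\bigskip\noindent\textbf{Theorem C.} In dimension at least two, every psh isomorphism is induced by an isomorphism of schemes.

\bigskip Theorems A and C are false for curves. On $\mathbb P^{1,\mathrm{an}}$, exchange the open discs $|z|<1$ and $|z-1|<1$ by translations and fix all other points. This is a psh isomorphism which is not algebraic.

\paragraph{Strategy of proof.} For Theorem B, we first show that the translations $\phi\mapsto\phi+c$ are the only isometries of bounded displacement. The order can then be read from the metric, and points of $X\an$ appear as irreducible elements for the rooftop operation. Using Busemann functions to constrain isometries is a known method, see for instance \cite{Wal}.

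For Theorem C, the difficulty is that the potential of a divisor might be sent to a psh function with a transcendental polar set. Potential theory does not directly see the integrality that would prevent this. We recover it by proving that $\Phi$ preserves the multiplicities of divisorial points up to a constant factor (Theorem \ref{thm:mult}). To do so, we recognise the fibrations of each residue variety as families of disjoint divisors, an idea familiar from birational anabelian geometry \cite{BT} and from \cite{KLOS}. We then compare a Monge--Amp\`ere mass with a count of points. Integrality bounds Lelong numbers from below, and a counting argument in the spirit of \cite{Bom} gives the analogue of Siu's theorem \cite{Siu} that we need. Hence $\Phi$ preserves the Zariski topology. The last step is the reconstruction theorem of Koll\'ar--Lieblich--Olsson--Sawin \cite{KLOS}, which we quote.

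\paragraph{Thoughts.} We do not treat even $p$, and in particular not the CAT(0) distance $d_2$. For $d_2$, the reflection that changes the sign of the volume is an additional isometry. Nor do we treat non-discrete valuations or positive residue characteristic. Characteristic zero enters our proof through resolution of singularities and, more seriously, through the count of points in Proposition \ref{prop:product}. In characteristic $p$, inseparable morphisms must be allowed. We expect limits of such morphisms to occur as well, so that the correct statement should involve perfectoid spaces.

\paragraph{Organisation of the paper.} Section \ref{sect:1} goes from the metric space to the Berkovich space and proves Theorem B. The facts we use from pluripotential theory are listed in Section \ref{sect:11}. Section \ref{sect:2} goes from the Berkovich space to the variety. Multiplicities are studied in Sections \ref{sect:21}--\ref{sect:24}, and the Zariski topology in Section \ref{sect:25}. Theorems A and C are proved in Section \ref{sect:26}, and the distances $d_p$ are treated in Section \ref{sect:27}.

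\section*{Notation.}

Absolute values are normalised by $|t|=e^{-1}$. A \textit{smooth polarised variety} is smooth, projective and geometrically connected, of dimension $n\geq1$, with $L$ ample. We set $R_m=H^0(X,mL)$ and $V=(L^n)$. Objects attached to $X'$ carry a prime. Closed points of $X$ are viewed as points of $X\an$, where they are dense. A \textit{lattice expression} is built from finitely many functions by real linear combinations, maxima and minima.

\section{From the metric space to the Berkovich space.}\label{sect:1}

\subsection{Preliminaries: models, energy, norms.}\label{sect:11}

We follow \cite{BFJ16,BFJ15}. Fix an ample $\bbq$-line bundle $\cL$ extending $L$ to a normal projective model of $X$, with curvature form $\omega$. From now on, a \textit{model} $\cX$ is a regular model with simple normal crossing (snc) special fibre $\sum b_EE$, obtained from the fixed one by blowing up a vertical ideal. Such models are cofinal, and each carries an ample $\bbq$-line bundle extending $L$.

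The points $v_E=b_E^{-1}\ord_E$ form the dense set $X\dv\subset X\an$ of \textit{divisorial points}. The \textit{multiplicity} of $v=v_E$ is $b(v)=b_E$. Its value group is $b(v)^{-1}\bbz$, and its residue field $\kappa(v)$ is the function field of $E$. The dual complex $\Delta_\cX$ is connected. It embeds in $X\an$ as a set of monomial valuations, with a retraction $p_\cX$, and its rational points are its divisorial points.

A vertical $\bbr$-divisor $G$ on $\cX$ defines a \textit{model function} $\phi_G$. It factors through $p_\cX$, is affine on each face, and satisfies $\phi_G(v_E)=\ord_E(G)/b_E$. Rational model functions are stable under maxima and are dense in $C^0(X\an)$. Hence the sets
$$U_E:=\{\phi_E>0\}=\{\text{points whose centre lies in }E\}$$
form a basis of the topology, as $\cX$ and $E$ vary.

For $s\in R_m-\{0\}$, we measure $|s|$ with the metric of $\cL$ and set $u_s=m^{-1}\log|s|$. We use the following facts.

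\begin{enumerate}
\item[(P1)] The set of ($\omega$-)psh functions is convex, and stable under maxima and under decreasing limits that are not identically $-\infty$. It contains the constants and the $u_s$. Psh functions are upper semicontinuous, finite on $X\dv$, and satisfy $\phi\leq\phi\circ p_\cX$. Inequalities between them can be tested on $X\dv$. Each is the limit of a decreasing net in the set $\CPSH$ of continuous psh functions. Elements of $\CPSH$ are uniform limits of functions $\max_i(u_{s_i}+a_i)$. If $f$ is continuous, the largest psh function $P(f)$ below $f$ is continuous.

\item[(P2)] The linear span $\cD$ of $\CPSH$ contains all model functions. Products of $n$ factors of the form $dd^ch$ or $\omega_h:=\omega+dd^ch$, with $h\in\cD$, are signed measures. They are multilinear, local, and continuous under uniform limits in $\CPSH$, and integration by parts holds. If the factors are given by classes $\theta_i$ on a model, the product is $\sum_Eb_E(\theta_1\cdots\theta_n\cdot E)\delta_{v_E}$. We set $\MA(\phi)=V^{-1}\omega_\phi^n$.

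\item[(P3)] We write $\vol$ for the Monge--Amp\`ere energy, since it corresponds to the volume of norms, and $\cE^1=\{\vol>-\infty\}$. It is concave and nondecreasing, with $\vol(\phi+c)=\vol(\phi)+c$. On $\CPSH$ it is a polynomial of degree exactly $n+1$ with derivative $\MA$. For $\phi,\psi\in\cE^1$ and continuous $f$, the function $\psi$ is $\MA(\phi)$-integrable, and
$$\vol(\psi)-\vol(\phi)\leq\int(\psi-\phi)\MA(\phi),\qquad \frac{d}{d\epsilon}\Big|_{0}\vol(P(\phi+\epsilon f))=\int f\MA(\phi).$$
The last formula is \cite[Section 7]{BFJ15}, whose orthogonality hypothesis is proved in \cite{BGJKM}.

\item[(P4)] By \cite{Reb22}, $\phi\wedge\psi:=P(\min(\phi,\psi))$ lies in $\cE^1$ for $\phi,\psi\in\cE^1$, and
$$d_1(\phi,\psi)=\vol(\phi)+\vol(\psi)-2\vol(\phi\wedge\psi)$$
is a distance, for which decreasing nets with limit in $\cE^1$ converge. For $\phi\in\CPSH$ and $s\in R_m$, put $\chi_\phi(s)=\inf(m\phi-\log|s|)$, so that $e^{-\chi_\phi}$ is the graded supremum norm. Then $\chi_{\phi\wedge\psi}=\min(\chi_\phi,\chi_\psi)$. By \cite{BE,Reb21,Reb22},
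$$d_1(\phi,\psi)=\lim_{m\to\infty}\frac1{m\dim R_m}\sum_i|\chi_\phi(e_i)-\chi_\psi(e_i)|,$$
where $(e_i)$ is a jointly orthogonal basis of $R_m$.

\item[(P5)] Let $\Gamma$ be a smooth connected projective curve over a complete algebraically closed extension of $K$, with a nonconstant morphism to the base change of $X$. The pullback of a psh function is either $-\infty$ or $\omega$-subharmonic \cite{Thu}. In the second case, its Riesz measure has mass $\deg_\Gamma L$ and determines it up to a constant. If it is at most $\nu\log|\zeta|+O(1)$ near a point with local coordinate $\zeta$, this point has mass at least $\nu$.
\end{enumerate}

Note that $\phi\leq\psi$ if and only if $d_1(\phi,\psi)=\vol(\psi)-\vol(\phi)$.

\subsection{Irreducible elements.}\label{sect:12}

For $v\in X\dv$, let $\eta_v$ be the largest psh function with $\eta_v(v)\leq0$. It is continuous \cite[Section 8]{BFJ15}. By definition, a psh function satisfies $\phi\leq\eta_v+c$ if and only if $\phi(v)\leq c$. Applying this to $u_s$ shows that $\chi_v:=\chi_{\eta_v}$ is given by $\chi_v(s)=-\log|s|(v)$. Thus $\chi_v(ss')=\chi_v(s)+\chi_v(s')$.

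\begin{lemma}\label{lem:prime}
There is a constant $C_n$ such that, for all $v\in X\dv$ and $\phi,\psi\in\cE^1$,
$$\min(\phi(v),\psi(v))\leq C_n\,d_1(\phi\wedge\psi,\eta_v).$$
\end{lemma}
\begin{proof}
By decreasing approximation we may assume that $\phi,\psi\in\CPSH$. Put $\chi=\min(\chi_\phi,\chi_\psi)$ and $\delta=d_1(\phi\wedge\psi,\eta_v)$. Suppose that $\phi(v),\psi(v)>\epsilon>0$. By (P1), there are nonzero $s,s'\in R_m$ with
$$\chi_\phi(s)\geq\chi_v(s)+\epsilon m,\qquad \chi_\psi(s')\geq\chi_v(s')+\epsilon m.$$
Taking powers, we may take $m$ arbitrarily large.

In a basis of $R_{2m}$ jointly orthogonal for $\chi$ and $\chi_v$, keep the vectors on which $\chi-\chi_v\geq-\epsilon m/2$. The same inequality holds on their span $W$. By (P4), the codimension of $W$ is at most $4\epsilon^{-1}(\delta+o(1))\dim R_{2m}$.

Let $r\in R_m$ be such that $sr$ and $s'r$ lie in $W$. Then
$$\chi_\phi(ss'r)\geq\chi_\phi(s)+\chi_\phi(s'r)\geq\chi_v(ss'r)+\epsilon m/2,$$
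and likewise for $\chi_\psi$. So $\chi-\chi_v\geq\epsilon m/2$ on a subspace of $R_{3m}$ of dimension at least $\dim R_m-2\operatorname{codim}W$. By the min-max principle, at least that many vectors of a jointly orthogonal basis of $R_{3m}$ satisfy this inequality. Letting $m\to\infty$ gives
$$\delta\geq\frac{\epsilon}{6\cdot3^n}\left(1-\frac{2^{n+3}\delta}{\epsilon}\right),$$
that is, $\epsilon\leq(6\cdot3^n+2^{n+3})\delta$.
\end{proof}

Taking $\phi=\psi$ and translating, we get
\begin{equation}\label{eq:sup}
\phi\leq\eta_v+c+C_n\,d_1(\phi,\eta_v+c).
\end{equation}
Say that $\eta\in\cE^1$ is \textit{irreducible} if $\eta=\phi\wedge\psi$ implies $\eta=\phi$ or $\eta=\psi$. Lemma \ref{lem:prime} shows that each $\eta_v$ is irreducible. Here is a converse.

\begin{lemma}\label{lem:irr}
Let $\eta\in\cE^1$ be irreducible. There is a point $x\in X\an$, at which all elements of $\cE^1$ are finite, such that for $\phi\in\cE^1$ we have $\phi\leq\eta$ if and only if $\phi(x)\leq\eta(x)$.
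\end{lemma}
\begin{proof}
Suppose that the support of $\MA(\eta)$ has two points. Choose continuous $f_1,f_2\geq0$ with disjoint supports and positive integrals against $\MA(\eta)$. For small $\epsilon>0$, the functions $P(\eta+\epsilon f_i)\geq\eta$ differ from $\eta$ by (P3), while $P(\eta+\epsilon f_1)\wedge P(\eta+\epsilon f_2)=\eta$. This is excluded, so $\MA(\eta)=\delta_x$ for some $x$. Elements of $\cE^1$ are finite at $x$ by integrability. If $\phi(x)\leq\eta(x)$, then (P3) gives $\vol(\max(\phi,\eta))\leq\vol(\eta)$, whence $\max(\phi,\eta)=\eta$.
\end{proof}

\subsection{Isometries of bounded displacement.}\label{sect:13}

\begin{lemma}\label{lem:busemann}
Let $\gamma_c\in\cE^1$, for $c>0$, satisfy $d_1(\gamma_c,c)\leq A$. Then for all $\psi_1,\psi_2\in\cE^1$,
$$\lim_{c\to\infty}\big(d_1(\psi_1,\gamma_c)-d_1(\psi_2,\gamma_c)\big)=\vol(\psi_2)-\vol(\psi_1).$$
\end{lemma}
\begin{proof}
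By density we may assume that $|\psi_i|\leq B$. Put $e_c(\psi)=\vol(\psi)-\vol(\psi\wedge\gamma_c)\geq0$, so that
$$d_1(\psi,\gamma_c)=\vol(\gamma_c)-\vol(\psi)+2e_c(\psi).$$
The triangle inequality shows that $e_c$ is nondecreasing for the order. Its restriction to the constants is convex, because $\vol$ is concave and $\frac12(a\wedge\gamma_c+a'\wedge\gamma_c)\leq\frac{a+a'}2\wedge\gamma_c$. Since $e_c(c)\leq A$, we find for $c>B$ that
$$|e_c(\psi_1)-e_c(\psi_2)|\leq e_c(B)-e_c(-B)\leq\frac{2AB}{c-B}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:liouville}
If $\psi$ is psh and $\psi\leq u_s+C$, then $\psi=u_s+a$ for a constant $a$.
\end{lemma}
\begin{proof}
Two divisorial points lift to rational points over some complete algebraically closed extension of $K$. Join these by an irreducible curve, and let $\Gamma$ be its normalisation. By (P5), the Riesz measure of $\psi$ on $\Gamma$ dominates that of $u_s$, which is carried by the zeros of $s$. The two measures have the same mass, so they are equal. Thus $\psi-u_s$ takes the same value at the two points, and we conclude by (P1).
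\end{proof}

\begin{proposition}\label{prop:bounded}
Let $T$ be a surjective isometry of $\cE^1$ with $A:=\sup_\phi d_1(T\phi,\phi)<\infty$. Then $T\phi=\phi+c$ for a constant $c$.
\end{proposition}
\begin{proof}
\textit{1. $T$ preserves the order and is uniformly close to the identity.} Apply Lemma \ref{lem:busemann} to $\gamma_c=c$ and to $\gamma_c=T(c)$. Since $T$ is an isometry, we get $\vol(T\psi_2)-\vol(T\psi_1)=\vol(\psi_2)-\vol(\psi_1)$. So $T$ is an automorphism of the ordered set $\cE^1$. For $v\in X\dv$ and $\phi\in\cE^1$, inequality \eqref{eq:sup} gives
$$T\phi\leq T(\eta_v+\phi(v))\leq\eta_v+\phi(v)+C_nA.$$
Evaluating at $v$, and arguing in the same way for $T^{-1}$, we find
\begin{equation}\label{eq:unif}
\phi-C_nA\leq T\phi\leq\phi+C_nA.
\end{equation}

\textit{2. $T$ acts on sections.} Fix $s\in R_m-\{0\}$ and $a\in\bbr$, and put $\phi_j=\max(u_s+a,-j)$. By \eqref{eq:unif} and Lemma \ref{lem:liouville}, the functions $T\phi_j$ decrease to $u_s+h_s(a)$ for some real number $h_s(a)$.

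For $\phi\in\cE^1$, the inequality $u_s+a\leq\phi$ says that $\phi$ is the infimum of the $\max(\phi_j,\phi)$. This condition only involves the order of $\cE^1$. Therefore
$$u_s+a\leq\phi\iff u_s+h_s(a)\leq T\phi.$$
Test this, and the same statement for $T^{-1}$, on the functions $\eta_v+c$. It follows that $h_s$ is an increasing bijection of $\bbr$. The formula defining $\chi_\phi$ makes sense for any bounded $\phi$, and we obtain
\begin{equation}\label{eq:hs}
m^{-1}\chi_{T\phi}(s)=h_s(m^{-1}\chi_\phi(s)).
\end{equation}

\textit{3. The maps $h_s$ are all the same translation.} Let $s,s'\in R_m$ be linearly independent and let $a\in\bbr$. The rational function $s'/s$ is nonconstant, so it is arbitrarily small at suitable points $v\in X\dv$. Choose $\phi=\eta_v+c$ with $\chi_\phi(s)=ma$ and with $\chi_\phi(s')$ very large. By \eqref{eq:unif} and the ultrametric inequality, both $\chi_\phi$ and $\chi_{T\phi}$ take the same value on $s$ and on $s+s'$. So \eqref{eq:hs} gives $h_{s+s'}(a)=h_s(a)$.

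Hence $h_s$ is independent of $s\in R_m-\{0\}$ when $\dim R_m\geq2$. Since $u_{s^r}=u_s$, it is also independent of $m$, and we call it $h$. From $u_{ts}=u_s-1/m$ we get $h(a-1/m)=h(a)-1/m$ for all large $m$. As $h$ is increasing, it is a translation.

After composing $T$ with a translation, we may assume that $h$ is the identity. Each $\phi\in\CPSH$ is the supremum of the functions $u_s+a$ below it. So $T\phi\geq\phi$, and likewise $T^{-1}\phi\geq\phi$. Thus $T\phi=\phi$, and we conclude by density.
\end{proof}

\subsection{Proof of Theorem B.}\label{sect:14}

Let $F$ be a surjective isometry. The conjugate by $F$ of a translation has bounded displacement. By Proposition \ref{prop:bounded}, there is a fixed sign such that $F(\phi+c)=F\phi\pm c$. By Lemma \ref{lem:busemann}, applied to $\gamma_c=\psi+c$,
$$\phi\leq\psi\iff d_1(\phi,\psi+c)=d_1(\phi,\psi)+c\quad\text{for all }c>0.$$
So $F$ preserves or reverses the order, according to the sign.

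Suppose that it reverses the order. Then it turns maxima into the operation $\wedge$, and the formula for $d_1$ on $X'$ gives
\begin{equation}\label{eq:modular}
\vol(\max(\phi,\psi))-\vol(\psi)=\vol(\phi)-\vol(\phi\wedge\psi)
\end{equation}
on $X$. Take $\phi=0$ and $\psi=\eta_v-\epsilon$, where $v\in X\dv$ is outside the finite support of $\MA(0)$. By \eqref{eq:sup}, the left-hand side is at least $\epsilon/C_n$. Choose a continuous $f\geq0$ with $f(v)=1$ that vanishes on this support. Then $P(-\epsilon f)\leq\phi\wedge\psi$, so the right-hand side is $o(\epsilon)$ by (P3). This contradicts \eqref{eq:modular}. Thus $F$ preserves the order and commutes with translations. It then also preserves $\wedge$ and differences of volumes.

A function $\phi\in\cE^1$ lies in $\CPSH$ if and only if every decreasing net in $\cE^1$ with infimum $\phi$ is eventually below $\phi+\epsilon$, for each $\epsilon>0$. One direction is Dini's lemma, and the other follows from the regularisation in (P1). So $F(\CPSH)=\CPSH'$.

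For $v'\in X'^{\mathrm{div}}$, the function $F^{-1}\eta_{v'}$ is irreducible. By Lemma \ref{lem:irr}, there are $x\in X\an$ and $a\in\bbr$ such that $F\phi(v')=\phi(x)+a$ for all $\phi\in\cE^1$. Hence $F$ commutes with convex combinations. Therefore $\phi-\psi\mapsto F\phi-F\psi$ extends to a linear bijection $\cD\to\cD'$ which fixes the constants and preserves positivity in both directions. These spaces are dense in the spaces of continuous functions. By the Banach--Stone theorem, the bijection is $h\mapsto h\circ\Phi^{-1}$ for a homeomorphism $\Phi$.

With $f_0=F(0)$, we get $F\phi=\phi\circ\Phi^{-1}+f_0$ on $\CPSH$, and then on $\cE^1$ by decreasing limits. Finally, $\vol\circ F-\vol$ is constant. Comparing degrees and derivatives in (P3) gives $n=n'$ and $\Phi_*\MA(\phi)=\MA(F\phi)$. \qed

\section{From the Berkovich space to the variety.}\label{sect:2}

In Sections \ref{sect:21}--\ref{sect:26} we fix a psh isomorphism $(\Phi,f_0)$ and assume that $n\geq2$. The inverse of a psh isomorphism is one too, so each statement also holds for $\Phi^{-1}$. The map $F$ extends to all psh functions by decreasing limits. By polarisation, $\Phi$ preserves the measures of (P2) after division by $V$ and $V'$. Here $dd^ch$ corresponds to $dd^c(h\circ\Phi^{-1})$, and $\omega_\psi$ corresponds to $\omega'_{F\psi}$.

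\subsection{Harmonic and piecewise linear functions.}\label{sect:21}

\begin{definition}
A function $h\in\cD$ is \textit{harmonic} on an open set $U$ if $dd^ch\wedge\omega_{\psi_2}\wedge\dots\wedge\omega_{\psi_n}$ vanishes on $U$ for all $\psi_i\in\CPSH$. A function is \textit{PL} if it is locally a lattice expression in model functions.
\end{definition}

Harmonicity is preserved by $\Phi$. By compactness, a PL function on $X\an$ factors through $p_\cX$ for all sufficiently high models $\cX$, and it is piecewise affine on each face.

\begin{lemma}\label{lem:harmonic}
A function $h\in\cD$ is harmonic near $x$ if and only if $h=\phi_G$ on some $U_E\ni x$, with $G|_E$ numerically trivial.
\end{lemma}
\begin{proof}
The condition is sufficient by (P2). Conversely, let $h$ be harmonic on $U_E\ni x$, where $E$ is a component of a model $\cX$. For a model $\mu:\cY\to\cX$, put $G_\cY=\sum_Qb_Qh(v_Q)Q$, the sum being over the components of the special fibre.

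Let $Q$ be a component with $\mu(Q)\subset E$. Then $\phi_Q$ vanishes outside $U_E$. Let $\cA_2,\dots,\cA_n$ be ample $\bbr$-line bundles on $\cY$ extending $L$, with potentials $\psi_i$. Integration by parts gives
$$(G_\cY\cdot\cA_2\cdots\cA_n\cdot Q)=\int\phi_Q\,dd^ch\wedge\omega_{\psi_2}\wedge\dots\wedge\omega_{\psi_n}=0.$$
Take all the $\cA_i$ equal to some $\cA$, and then replace $\cA_2$ by $\cA+\epsilon G_\cY$. We get
$$(G_\cY\cdot\cA^{n-1}\cdot Q)=(G_\cY^2\cdot\cA^{n-2}\cdot Q)=0.$$
By the Hodge index theorem, $G_\cY|_Q\equiv0$. In particular $G_\cX|_E\equiv0$.

The components $Q$ cover $\mu^{-1}(E)$. So the $\mu$-exceptional divisor $G_\cY-\mu^*G_\cX$ is numerically trivial on $\mu^{-1}(E)$. By the negativity lemma, applied over the local rings of points of $E$, it vanishes over a neighbourhood of $E$. Thus $h=\phi_{G_\cX}$ at all divisorial points of $U_E$, and hence on $U_E$.
\end{proof}

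The function $\phi=\max(u_s,-j)$ is a psh model function, and
\begin{equation}\label{eq:flat}
\omega_\phi\wedge\omega_{\psi_2}\wedge\dots\wedge\omega_{\psi_n}=0\quad\text{on }\{u_s>-j\}.
\end{equation}
Indeed, $s$ trivialises a multiple of the corresponding model of $L$ along each component $Q$ with $u_s(v_Q)>-j$. So for a rational function $f$, the germ of $\log|f|$ at a point outside its zeros and poles is harmonic. Every model function is locally a lattice expression in such germs.

\begin{proposition}\label{prop:PL}
The homeomorphism $\Phi$ preserves PL functions, and $f_0$ is PL.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:harmonic} and the previous remark, PL germs are exactly the lattice expressions in harmonic germs. This proves the first claim.

Given $x\in X\an$, choose sections $s,s'$ that do not vanish at $x$ and at $\Phi(x)$ respectively. For large $j$, put $\phi=\max(u_s,-j)$ and $\phi'=\max(u_{s'},-j)$. By \eqref{eq:flat} on both sides,
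\begin{equation}\label{eq:f0}
F\phi-\phi'=\phi\circ\Phi^{-1}+f_0-\phi'\quad\text{is harmonic near }\Phi(x).
\end{equation}
So $f_0$ is PL near $\Phi(x)$.
\end{proof}

\subsection{Divisorial points and their germs.}\label{sect:22}

\begin{lemma}\label{lem:edge}
The image under $\Phi$ of an edge of a dual complex $\Delta_\cX$ lies in some $\Delta_{\cX'}$.
\end{lemma}
\begin{proof}
Let the edge join $v_{E_1}$ and $v_{E_2}$, and let $\psi_0$ be the potential of an ample model of $L$ on $\cX$. Choose $\cX'$ such that $f_0$ and the transports of $\psi_0,\phi_{E_1},\phi_{E_2}$ factor through $p_{\cX'}$.

Let $v$ be an interior rational point of the edge. It is defined by $a_1\phi_{E_1}=a_2\phi_{E_2}$ for some positive integers $a_i$. For small rational $\epsilon>0$, the function
$$\psi=\psi_0-\epsilon\min(a_1\phi_{E_1},a_2\phi_{E_2})$$
is the potential of an ample model on the normalised blow-up of $\cO(-a_1E_1)+\cO(-a_2E_2)$. So $\MA(\psi)$ has an atom at $v$, and $\MA(F\psi)$ has an atom at $\Phi(v)$.

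On the other hand, $F\psi$ factors through $p_{\cX'}$. If $f\geq0$ is continuous and vanishes on $\Delta_{\cX'}$, then (P1) gives $P(F\psi+\delta f)=F\psi$ for $\delta>0$. So $\int f\MA(F\psi)=0$ by (P3). Thus $\Phi(v)\in\Delta_{\cX'}$, and we conclude by density.
\end{proof}

\begin{proposition}
We have $\Phi(X\dv)=X'^{\mathrm{div}}$.
\end{proposition}
\begin{proof}
Let $v\in X\dv$. It is an endpoint of an edge, so $v'=\Phi(v)$ lies in the relative interior of a face of some $\Delta_{\cX'}$. Let $A$ be the smallest rational affine subspace through $v'$ in this face. We must show that $A$ is a point. Every model function is affine on $A$ near $v'$, and so is every function harmonic near $v'$.

Let $f$ be a rational function on $X$ with $|f|(v)=1$, and let $\tilde f\in\kappa(v)$ be its reduction. If $\tilde f$ is constant, then $\log|f|=0$ near $v$. Otherwise, the functions $h_a=\log|f-a|\circ\Phi^{-1}$, for $a=0,1$, are affine on $A$ near $v'$ and vanish at $v'$. The ultrametric inequality gives
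$$\max(h_0,0)=\max(h_1,0),\qquad\max(h_0,h_1)\geq0.$$
If $h_0$ were not zero on $A$ near $v'$, the first relation would force $h_1=h_0$ there, and the second would fail.

Up to a constant, each PL germ at $v$ is a lattice expression in such functions $\log|f|$. By Proposition \ref{prop:PL}, every model function on $X'$ is therefore constant on $A$ near $v'$. Since the finitely many $\phi_{E'}$ separate the points of $\Delta_{\cX'}$, the space $A$ is a point.
\end{proof}

Fix $v\in X\dv$, and let $\cP_v$ be the vector lattice of PL germs at $v$ that vanish at $v$. We describe it in terms of $\kappa(v)$. A \textit{b-divisor} will mean an $\bbr$-divisor $N$ on a smooth projective variety with function field $\kappa(v)$, taken up to pullback. We view it as the function $w\mapsto w(N)$ on the divisorial valuations of $\kappa(v)$. By the negativity lemma, a numerically trivial b-divisor is defined on every such variety.

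If $v=v_E$ and $G$ does not contain $E$, set $\partial\phi_G=G|_E$. Every b-divisor arises in this way, as one sees by blowing up subschemes of $E$ in the model. Consider a lattice expression in finitely many such $\phi_G$ on the same model. On the star of $v_E$ in $\Delta_\cX$, it is a homogeneous function of the coordinates $\phi_{E_j}$, $E_j\neq E$. The same expression in the $G|_E$ is obtained by substituting $w(E_j|_E)$ for these coordinates. So one vanishes near $v$ exactly when the other vanishes identically.

Hence $\partial$ identifies $\cP_v$ with the vector lattice generated by the b-divisors. We have $\partial(-\log|f|)=\Div\tilde f$ when $|f|(v)=1$. By Lemma \ref{lem:harmonic}, harmonic germs correspond to numerically trivial b-divisors. Writing $v'=\Phi(v)$, we obtain a linear lattice isomorphism
$$\theta:\cP_v\to\cP_{v'}$$
which preserves numerically trivial b-divisors in both directions. Two nonnegative elements of $\cP_v$ are called \textit{disjoint} if their minimum is zero. For effective divisors on a common variety, this means that their supports do not meet.

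\subsection{Fibrations of the residue varieties.}\label{sect:23}

A \textit{fibration} of $\kappa(v)$ is a morphism $\pi:Y\to C$ with connected fibres onto a smooth projective curve, where $Y$ is smooth and projective with function field $\kappa(v)$. We allow $Y$ to be replaced by a higher model. We use the following result, see \cite[Theorem 1.1]{BPS} and the earlier \cite{Tot}: \textit{infinitely many pairwise disjoint connected divisors on a smooth projective variety are contained in fibres of one fibration.}

\begin{lemma}\label{lem:fibration}
For each fibration $\pi:Y\to C$ of $\kappa(v)$, there are a fibration $\pi':Y'\to C'$ of $\kappa'(v')$, a bijection $a\mapsto a'$ between the closed points of $C$ and $C'$, and a constant $c_\pi>0$, such that $\theta(\pi^*a)=c_\pi\,\pi'^*a'$ for all $a$.
\end{lemma}
\begin{proof}
The elements $N_a=\theta(\pi^*a)$ are nonzero, nonnegative and pairwise disjoint. Their differences are numerically trivial b-divisors. Fix three points of $C$, labelled $0,1,\infty$. Choose $Y'$ on which $A=N_0-N_\infty$ and $B=N_1-N_\infty$ are supported on one snc divisor. As functions on valuations, $A$ and $B$ have the same negative part $N_\infty$, and their positive parts are $N_0$ and $N_1$.

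Suppose that a component with positive coefficient in $A$ meets one with negative coefficient. On the corresponding two-dimensional cone of monomial valuations, $A$ and $B$ are linear. They agree on the open subcone where $A<0$, hence on the whole cone. This contradicts the disjointness of $N_0$ and $N_1$. So the positive and negative parts of the divisor $A$ on $Y'$ do not meet, and $N_\infty$ is a divisor on $Y'$.

All the $N_a$ are then pairwise disjoint, numerically equivalent, effective divisors on $Y'$. Their connected components lie in fibres of a fibration $\pi'$. A given fibre meets only finitely many of them, so each $N_a$ is numerically trivial on every fibre. By Zariski's lemma, $N_a$ is a positive combination of full fibres.

Apply the same argument to $\pi'$ and $\theta^{-1}$. The images of the fibres of $\pi'$ are positive combinations of fibres of some fibration of $\kappa(v)$. So are the $\pi^*a$, hence this fibration is $\pi$. Distinct fibres of $\pi'$ have disjoint images. It follows that each $N_a$ is a multiple of a single fibre $\pi'^*a'$, and that $a\mapsto a'$ is bijective. The multiple does not depend on $a$, because the $N_a$ are numerically equivalent.
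\end{proof}

\begin{proposition}\label{prop:product}
The constant $c_\pi=:c(v)$ does not depend on $\pi$, and
\begin{equation}\label{eq:product}
c(v)^n=\frac{V'\,b(v)}{V\,b(v')}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\pi_i:Y\to C_i$, for $1\leq i\leq n$, be fibrations whose product is generically finite of degree $d>0$. Let $d'$ be the degree of the product of the $\pi_i'$. Choose model functions $h_i$ vanishing at $v$, with $\partial h_i$ a fibre of $\pi_i$. By Lemma \ref{lem:fibration}, $h_i\circ\Phi^{-1}$ agrees near $v'$ with a model function. We compare the masses of $dd^ch_1\wedge\dots\wedge dd^ch_n$ at $v$ and of its transport at $v'$. By (P2),
\begin{equation}\label{eq:mass}
V^{-1}b(v)\,d=V'^{-1}b(v')\,c_{\pi_1}\cdots c_{\pi_n}\,d'.
\end{equation}
In particular $d'>0$. We claim that $d=d'$.

In characteristic zero, the fibres over a general $(a_i)\in\prod C_i$ meet transversally in $d$ points. Likewise, the fibres over a general $(a_i')$ meet transversally in $d'$ points. These two conditions can be met simultaneously. Indeed, a proper closed subset of a product of $n$ curves contains only $O(N^{n-1})$ points of a product of $N$-element sets, and the maps $a_i\mapsto a_i'$ are bijections.

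For such $(a_i)$, the element $M=\min_i\pi_i^*a_i$ is the sum of the exceptional divisors of the blow-ups of the $d$ points. So $\theta M$ is a sum of $d$ nonzero, nonnegative, pairwise disjoint elements. Now $\theta M=\min_ic_{\pi_i}\pi_i'^*a_i'$ is positive exactly on the valuations centred at one of the $d'$ points. On a high snc model, the $d$ summands are continuous functions on the fan of monomial valuations. The part of this fan centred at one given point is connected, by Zariski's connectedness theorem. So only one summand is positive on it. Thus $d\leq d'$, and $d=d'$ by symmetry.

By \eqref{eq:mass}, the product $c_{\pi_1}\cdots c_{\pi_n}$ equals the right-hand side of \eqref{eq:product}. Any two fibrations can be completed to such $n$-tuples by the same $\pi_2,\dots,\pi_n$. Hence all the $c_\pi$ are equal.
\end{proof}

Taking the Stein factorisation of a nonconstant $\tilde f\in\kappa(v)$, we deduce that
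\begin{equation}\label{eq:integral}
\theta(\Div\tilde f)\text{ is }c(v)\text{ times a b-divisor with integer coefficients.}
\end{equation}
The same holds for $\theta^{-1}$, with $c(v)^{-1}$ in place of $c(v)$.

\subsection{Multiplicities.}\label{sect:24}

We now obtain a second relation between $c(v)$ and $b(v')/b(v)$, by moving along edges. It differs from \eqref{eq:product} precisely when $n\geq2$.

\begin{theorem}\label{thm:mult}
There is a constant $\beta>0$ such that $b(\Phi(v))=\beta\,b(v)$ for all $v\in X\dv$.
\end{theorem}
\begin{proof}
\textit{1. Slopes.} Let $\gamma$ be a nonconstant affine path with rational coefficients in a face of a dual complex. We view $\gamma(r)$ as the vector of weights of a monomial valuation. Let $v=\gamma(r)$ with $r$ rational. For a rational function $f$, consider the value and a one-sided slope of $-\log|f|\circ\gamma$ at $r$, on a fixed side. These pairs form the lattice
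$$\{(\langle\alpha,\gamma(r)\rangle,\langle\alpha,\dot\gamma\rangle):\alpha\text{ an integer vector}\}\subset\bbq^2.$$
Changing $r$ shears this lattice, so its covolume $\ell(\gamma)>0$ is independent of $r$. Its first projection is $b(v)^{-1}\bbz$. Hence the slopes of the functions $\log|f|$ with $|f|(v)=1$ form the group $\ell(\gamma)b(v)\bbz$.

The slope is a linear lattice homomorphism on $\cP_v$. A b-divisor with integer coefficients is a difference of two minima of principal divisors. So its slope also lies in $\ell(\gamma)b(v)\bbz$.

\textit{2. Transport of an edge.} Let $\gamma:[0,1]\to\Delta_\cX$ parametrise an edge affinely. By Lemma \ref{lem:edge} and Proposition \ref{prop:PL}, $\Phi\circ\gamma$ is a piecewise affine path in some $\Delta_{\cX'}$, with finitely many pieces. It sends rational parameters to rational points. So its pieces have rational coefficients, and its break points are rational.

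Let $\gamma'$ be one of these pieces, taken with its endpoints. Let $r$ be a rational parameter of $\gamma'$, and put $v=\gamma(r)$ and $v'=\gamma'(r)$. By Step 1 and \eqref{eq:integral},
$$\ell(\gamma)b(v)\bbz\subset c(v)\,\ell(\gamma')b(v')\bbz.$$
The reverse inclusion follows from the same argument for $\theta^{-1}$. Thus $\ell(\gamma)b(v)=c(v)\ell(\gamma')b(v')$. Together with \eqref{eq:product}, this gives
$$c(v)^{n-1}=\frac{V'\,\ell(\gamma')}{V\,\ell(\gamma)}.$$
Since $n\geq2$, the function $c$ is constant on the rational points of each piece, hence of the whole edge. Any two divisorial points are joined by a chain of edges in some model. So $c$ is constant, and the result follows from \eqref{eq:product}.
\end{proof}

In particular, for every nonzero rational function $f$ on $X$ and every $v'\in X'^{\mathrm{div}}$,
\begin{equation}\label{eq:values}
\log|f|(\Phi^{-1}(v'))\in\frac{\beta}{b(v')}\bbz.
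\end{equation}

\subsection{Closed points and Lelong numbers.}\label{sect:25}

A closed point $x$ of degree $d$ has a neighbourhood isomorphic to a polydisc over its residue field, with coordinates $z_1,\dots,z_n$ vanishing at $x$. For large $r$, let $v_{x,r}$ be the Gauss point of the polydisc $\max|z_i|\leq e^{-r}$. It tends to $x$ as $r\to\infty$. If $r\in\frac1{dN}\bbz$ for an integer $N$, then $v_{x,r}$ is divisorial and its multiplicity divides $dN$.

\begin{lemma}\label{lem:closed}
A point $x\in X\an$ is a closed point of $X$ if and only if
\begin{enumerate}
\item[(i)] it is in the closure of a set of divisorial points of bounded multiplicity;
\item[(ii)] every PL function is constant near $x$.
\end{enumerate}
Consequently, $\Phi$ induces a bijection on closed points.
\end{lemma}
\begin{proof}
If $x$ is closed, the points $v_{x,r}$ with $r$ an integer give (i). Condition (ii) holds because $|f|$ is constant near $x$ when $f(x)\neq0$.

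Conversely, (i) implies that the value group of the completed residue field $\mathcal H(x)$ is discrete. Let $f$ be a rational function, regular at $x$, with $|f|(x)=1$. By (ii), we have $|f|=1$ on some $U_E\ni x$. Then $f$ is a unit along $E$, so its restriction to the projective variety $E$ is constant. Hence the residue field of $\mathcal H(x)$ is $\kappa$. It follows that $\mathcal H(x)$ is finite over $K$, so $x$ is closed.

Both conditions are preserved by $\Phi$, by Theorem \ref{thm:mult} and Proposition \ref{prop:PL}.
\end{proof}

Fix $s\in R_m-\{0\}$ and put $u'=Fu_s$. This is a psh function on $X'$, and its polar set is the image under $\Phi$ of the zero set of $s$.

\begin{lemma}\label{lem:lelong}
Let $x'$ be a closed point with $u'(x')=-\infty$, and put $\nu=\beta/m$. Then $u'\leq\nu\log\max_i|z_i|+O(1)$ near $x'$.
\end{lemma}
\begin{proof}
Put $\lambda(r)=u'(v_{x',r})$. On a small polydisc, the metric of $\cL'$ is constant in a local trivialisation. So for a section $s'$ on $X'$, the function $r\mapsto u_{s'}(v_{x',r})$ is convex, and it computes the supremum of $u_{s'}$ on the polydisc of radius $e^{-r}$. By (P1), both properties pass to $u'$. By upper semicontinuity, $\lambda(r)\to-\infty$. Hence $\lambda$ is strictly decreasing.

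Let $f$ be a local equation of $s$ at the closed point $\Phi^{-1}(x')$. By Lemma \ref{lem:closed}(ii) and Proposition \ref{prop:PL}, the function $u'-m^{-1}\log|f|\circ\Phi^{-1}$ is constant near $x'$. Let $r$ be large and rational. Since $u'$ is PL near $v_{x',r}$, the function $\lambda$ is affine on some $[r,r+\epsilon]$.

Let $d$ be the degree of $x'$. Choose $N$ with $r\in\frac1{dN}\bbz$ and $\frac1{dN}\leq\epsilon$. By \eqref{eq:values},
$$\lambda\Big(r+\frac1{dN}\Big)-\lambda(r)\in\frac{\beta}{m\,dN}\bbz.$$
So the right derivative of $\lambda$ at $r$ is a negative element of $\nu\bbz$. By convexity, $\lambda(r)\leq-\nu r+O(1)$ for all large $r$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:siu}
The closed points of $X'$ at which $u'=-\infty$ are those of a Zariski closed subset.
\end{proposition}
\begin{proof}
Work over an algebraic closure of $K'$, and let $S$ be the set of points lying over these closed points. Let $Y$ be an irreducible component of the Zariski closure of $S$. Suppose that $Y$ has a point $y_0\notin S$. Then $q:=\dim Y\geq1$. We replace $Y$ by a resolution, $S$ by its preimage, $y_0$ by a lift, and $L'$ by its pullback. The set $S$ remains Zariski dense in $Y$.

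Let $\Gamma\subset Y$ be a smooth connected curve through $y_0$ that meets $S$. The pullback of $u'$ to $\Gamma$ is not identically $-\infty$. By Lemma \ref{lem:lelong} and (P5),
\begin{equation}\label{eq:count}
\nu\cdot\#(\Gamma\cap S)\leq(L'\cdot\Gamma).
\end{equation}
This is a contradiction if $q=1$.

Let $q\geq2$, let $H$ be very ample on $Y$, and let $e$ be large. Choose a smooth complete intersection curve $\Gamma_0\ni y_0$ of $q-1$ members of $|eH|$. By the Koszul complex and Kodaira vanishing, the sections of $eH$ that vanish on $\Gamma_0$ are spanned by its $q-1$ equations. Put $N=h^0(Y,eH)-q$. We can then find $y_1,\dots,y_N\in\Gamma_0$ such that $y_0,\dots,y_N$ impose independent conditions on $H^0(Y,eH)$.

For all $(y_1,\dots,y_N)$ in a Zariski neighbourhood of this tuple, the conditions remain independent. The sections vanishing at $y_0,\dots,y_N$ then form a space of dimension $q-1$. After shrinking the neighbourhood, they still cut out a smooth connected curve. Since $S^N$ is Zariski dense in $Y^N$, we can take all of $y_1,\dots,y_N$ in $S$. Now \eqref{eq:count} gives
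$$\nu\,(h^0(Y,eH)-q)\leq e^{q-1}(L'\cdot H^{q-1}).$$
The left-hand side grows like $e^q$, so this fails for large $e$.
\end{proof}

\subsection{Proofs of Theorems A and C.}\label{sect:26}

We quote the following result, see \cite[Theorem 1.3.1]{KLOS}, also recalled in \cite[Fact 1.2]{CO}.

\begin{theorem}[Koll\'ar--Lieblich--Olsson--Sawin]\label{thm:klos}
Let $X$ and $X'$ be normal, projective, geometrically integral varieties of dimension at least two over uncountable fields of characteristic zero. Every homeomorphism between their Zariski topological spaces is induced by an isomorphism of schemes.
\end{theorem}

\begin{proof}[Proof of Theorem C.]
Every Zariski closed subset of $X$ is an intersection of zero sets of sections of multiples of $L$. Apply Lemma \ref{lem:closed} and Proposition \ref{prop:siu} to $\Phi$ and to $\Phi^{-1}$. We find that $\Phi$ is a homeomorphism between the sets of closed points, for the Zariski topologies. It extends to a homeomorphism of the underlying spaces of the schemes. The fields $K$ and $K'$ are uncountable. So Theorem \ref{thm:klos} gives an isomorphism $g:X'\to X$ which agrees with $\Phi^{-1}$ on closed points.

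On global functions, $g$ induces an isomorphism $K\to K'$. The units of $\kappa[[t]]$ are the nonzero elements of $K$ that have roots of all orders. The maximal ideal consists of the other elements $a$ for which $1+a$ is such a unit. So this isomorphism preserves the normalised valuations, and $g$ induces a homeomorphism $g\an$. It agrees with $\Phi^{-1}$ on the dense set of closed points, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem A.]
By Theorems B and C, $F\phi=\phi\circ g\an+f_0$. Use $g$ to identify $X'$ with $X$. By \eqref{eq:f0} and Lemma \ref{lem:harmonic}, $f_0$ is locally a model function. By compactness it is a model function $\phi_G$.

In \eqref{eq:f0}, the models of $L$ and $L'$ defined by $\phi$ and $\phi'$ are numerically trivial on the components whose points lie near $x$. So Lemma \ref{lem:harmonic} also shows that $\cL'+G-\cL$ is numerically trivial on every component of a high enough model. That is, $\omega'+dd^cf_0=\omega$. By specialisation of curves, $L'\equiv L$.

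For uniqueness, note that $F$ determines $\Phi$. Suppose that an automorphism $g$ acts trivially on $X\an$. For a nonconstant rational function $f$, the quotient $g^*f/f$ has no zeros or poles, so it is a constant $c_f$. From $c_{f+1}(f+1)=c_ff+1$ we get $c_f=1$. So $g$ is the identity.

Conversely, let $g^*L\equiv L'$. The $dd^c$-lemma \cite[Section 4]{BFJ16} gives a model function $f_0$ with $\omega'+dd^cf_0=g^*\omega$, unique up to a constant. Then $\phi\mapsto\phi\circ g\an+f_0$ is an order isomorphism that preserves differences of volumes. Hence it is an isometry.
\end{proof}

For $X=X'$, fixing the constant in $f_0$ by requiring that $\vol$ be preserved gives the splitting of the isometry group stated in the introduction.

\subsection{The distances $d_p$.}\label{sect:27}

We write graded norms additively, as above. The relative limit measure $\sigma(\chi,\chi')$ of \cite{CM,BE} is the limit distribution of the numbers $m^{-1}(\chi(e_i)-\chi'(e_i))$ over jointly orthogonal bases of $R_m$. It has compact support and mean $\vol(\chi)-\vol(\chi')$, and $d_p(\chi,\chi')^p=\int|x|^p\,d\sigma(\chi,\chi')$.

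In this subsection we use that $\cE^1$ is the $d_1$-completion of $\cN(R)/\!\sim$, see \cite[Section 2.7]{Reb25}, which relies on \cite{Reb21,BJ22,BJ25}. We also use the equimeasurability theorem of Plotkin and Rudin \cite{Rud}, in its real form \cite{Har}: \textit{if $p\notin2\bbz$, a compactly supported probability measure $\sigma$ on $\bbr$ is determined by the function $c\mapsto\int|x+c|^p\,d\sigma(x)$.}

\begin{corollary}\label{coro:dp}
Assume that $\dim X\geq2$, and that $p\in[1,\infty)$ is not an even integer. Every surjective isometry $F:(\cN(R)/\!\sim,d_p)\to(\cN(R')/\!\sim,d_p)$ is the restriction of one of the isometries in Theorem A.
\end{corollary}
\begin{proof}
For $p=1$, extend $F$ to the completions. Let $p>1$, and let $T$ be a surjective isometry of $(\cN(R)/\!\sim,d_p)$ of bounded displacement. We first show that $T$ is a translation.

Fix a graded norm $\chi_0$, and let $\gamma_c$ stay at bounded $d_p$-distance from $\chi_0+c$. For $\chi_1,\chi_2\in\cN(R)$, let $y_{i,c}\in L^p(0,1)$ be the quantile function of $\sigma(\gamma_c,\chi_i)$. Then $y_{i,c}/c\to1$ in $L^p$ as $c\to\infty$. By the min-max principle, $y_{1,c}-y_{2,c}$ is uniformly bounded, and its integral is $\vol(\chi_2)-\vol(\chi_1)$. The $L^p$ norm is of class $C^1$ near the constant function $1$, where its derivative is integration. Thus
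$$d_p(\chi_1,\gamma_c)-d_p(\chi_2,\gamma_c)\to\vol(\chi_2)-\vol(\chi_1).$$
As in Proposition \ref{prop:bounded}, it follows that $T$ preserves differences of volumes.

Since $p>1$, the equality $d_p(\chi,\chi')=|\vol(\chi)-\vol(\chi')|$ holds only when $\chi'$ is a translate of $\chi$. So $T$ commutes with translations. By the equimeasurability theorem, $T$ preserves $\sigma$, and hence $d_1$. As $d_1\leq d_p$, Proposition \ref{prop:bounded} applies to its extension to $\cE^1$. So $T$ is a translation.

Applying this to the conjugates of translations by $F$, we get $F(\chi+c)=F\chi\pm c$ with a fixed sign. By the equimeasurability theorem again, $F$ preserves $\sigma$ up to the reflection $x\mapsto-x$. So $F$ is a $d_1$-isometry, and we are back to the case $p=1$.
\end{proof}

\end{document}
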